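\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\divr}{div}

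\title{\textsc{A short proof of the polyhedral description of affine
torus actions over arbitrary fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mart\'inez-N\'u\~nez showed that, over any field, affine normal varieties with
an effective torus action are described by minimal proper polyhedral divisors
with a Galois semilinear action. We give a short self-contained proof. The base
of the divisor is a single normalized blow-up, and one lemma on integral
closure yields both directions of the correspondence.
\end{abstract}

\noindent\textbf{Keywords:} torus actions, polyhedral divisors, integral
closure, Galois descent.

\smallskip
\noindent\textbf{MSC codes (2020):} 14L30, 13A02, 13B22.

\tableofcontents

\section{Introduction}

An affine normal toric variety under a split torus is determined by a cone.
When the torus has smaller dimension than the variety, the cone must be
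supplemented by data on a quotient, whose dimension is called the
\emph{complexity} of the action. Altmann and Hausen \cite{AH06} found the right
data. They consist of a normal semi-projective variety $Y$ and a \emph{proper
polyhedral divisor}, or \emph{pp-divisor},
\[\D=\sum_P\Delta_P\otimes P.\]
Here $P$ runs over the prime divisors of $Y$, and the $\Delta_P$ are polyhedra
with a common tail cone $\omega$. If $M$ is the character lattice of the torus,
then $\D$ can be evaluated at each $m\in\omega^\vee\cap M$, and one sets
\begin{equation}\label{eq:algebra}
A[Y,\D]:=\bigoplus_{m\in\omega^\vee\cap M}\HH^0(Y,\OO_Y(\D(m)))\,\chi^m,
\qquad X(\D):=\Spec A[Y,\D].
\end{equation}
Over an algebraically closed field of characteristic zero, the schemes $X(\D)$
are exactly the affine normal varieties with an effective torus action
\cite[Theorems 3.1 and 3.4]{AH06}.

Over other fields the torus need not be split, and a Galois action enters the
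description. Langlois \cite{Lan15} treated complexity one over any field, and
Gillard \cite{Gil22} treated any complexity in characteristic zero. The general
case is due to Mart\'inez-N\'u\~nez \cite{MN25}.

\subsection*{Main results}

We give a new proof of the following two statements, which are
\cite[Theorems 1.2 and 1.3]{MN25}. All the notions involved are defined in the
text. The first statement concerns split tori.

\begin{theorem}\label{thm:split}
Let $k$ be a field and let $T=\Spec k[M]$ be a split torus.
\begin{enumerate}[i)]
\item For every pp-divisor $\D$ on a normal semi-projective $k$-variety,
$X(\D)$ is an affine normal $k$-variety on which $T$ acts effectively.
\item Every affine normal $k$-variety with an effective $T$-action is
equivariantly isomorphic to $X(\D)$ for some minimal pp-divisor $\D$.
\end{enumerate}
\end{theorem}

The second is the main theorem of \cite{MN25}.

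\begin{theorem}\label{thm:main}
Let $L/k$ be a finite Galois extension of fields, with group $\Gamma$.
\begin{enumerate}[a)]
\item Let $\D$ be a pp-divisor on a normal semi-projective $L$-variety, and let
$\varrho$ be a Galois semilinear action on $\D$. Then $\varrho$ defines a
$k$-torus $T$ split by $L$ and an affine normal $k$-variety $X(\D,\varrho)$
with an effective $T$-action, such that $X(\D,\varrho)_L\cong X(\D)$
equivariantly.
\item Let $T$ be a $k$-torus split by $L$. Every affine normal $k$-variety with
an effective $T$-action is equivariantly isomorphic to $X(\D,\varrho)$ for some
pair as in a) with $\D$ minimal.
\end{enumerate}
\end{theorem}

The pairs with $\D$ minimal are the objects of the category
$\mathfrak{PPDiv}(\Gamma_L)$ of \cite[Section 6.2]{MN25}. Part a) does not need
minimality.

\paragraph{About the proof.}
In \cite{AH06} and \cite{MN25}, the variety $Y$ comes from the variation of GIT
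quotients. One constructs the GIT quasifan, takes the limit of the quotients,
and shows that the maps from $Y$ to the quotients are contractions in order to
compute global sections. In \cite{MN25}, finite generation rests on a theorem
of Goodman and Landman. The Galois action is then transported to $\D$ by a
lifting theorem for dominant semilinear equivariant morphisms. Gillard's proof
uses an equivariant toric embedding and relies on \cite{AH06}.

We need none of these steps. Given homogeneous generators $f_i\chi^{m_i}$ of
the coordinate ring $A$, we put
\[\Delta_P=\{u\mid \langle m_i,u\rangle+\ord_Pf_i\geq0\text{ for all }i\},\]
and we let $Y$ be the normalized blow-up of a product of finitely many graded
pieces of $A$. The valuative criterion of properness shows that $A[Y,\D]$ is
integral over $A$, so the two rings are equal. The same argument gives finite
generation in the other direction. Bigness and minimality are read off from the
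affine charts of the blow-up. The Galois group acts on $Y$ because it permutes
the factors of the product.

Beyond basic facts on cones, divisors and $\Proj$, we use Farkas' lemma and the
following textbook results.
\begin{enumerate}[(T1)]
\item The integral closure of a subring of a field is the intersection of the
valuation rings of that field containing it \cite[Corollary 5.22]{AM69}.
\item If an integral scheme $Y$ with function field $K$ is proper over a
noetherian ring $R\subset K$, then every valuation ring of $K$ containing $R$
contains some local ring $\OO_{Y,y}$ \cite[Theorem II.4.7]{Har77}.
\item If $B$ is a finitely generated domain over a field, then its integral
closure in a finite extension of $\Frac B$ is a finite $B$-module
\cite[Corollary 13.13]{Eis95}.
\item The functors $L\otimes_k-$ and $(-)^\Gamma$ are inverse equivalences,
compatible with tensor products, between $k$-vector spaces and $L$-vector
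spaces with a semilinear $\Gamma$-action \cite[Section 14.20]{GW20}.
\end{enumerate}
The further results of \cite{MN25}, such as the description of all dominant
equivariant morphisms, are neither used nor reproved.

\paragraph{About earlier work.}
The ingredients have precedents, although we prove what we use.
Lemma~\ref{lem:convex} is a standard fact of parametric linear programming.
Ein, Lazarsfeld, Musta\c{t}\u{a}, Nakamaye and Popa apply it to valuations of
graded systems of ideals; see \cite[Proposition 4.7]{ELMNP06} and
\cite[Lemma 2.1]{ELMNP23}. Lemma~\ref{lem:closure} is a form of a theorem of
Zariski \cite[Theorem 4.2]{Zar62}. Ilten and Kastner \cite{IK13} use that
theorem to compute generators of $A[Y,\D]$ over $\mathbb{C}$, and our proof of
finite generation follows their reduction. In complexity one, the formula for
$\Delta_P$ and the proof of normality by valuations are in
\cite[Theorem 2.5]{Lan15}. The formula also underlies the toric recipe of
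\cite[Section 11]{AH06}. The encoding of the Galois action by a cocycle appears
in \cite{Lan15,Gil22,MN25}. What we add is the use of Zariski's statement in
the \emph{converse} direction, on one blow-up for which minimality and Galois
equivariance can be checked directly.

\paragraph{Conventions and settings.}
As in \cite{MN25}, varieties are separated, geometrically integral and of
finite type. An action is \emph{effective} if its scheme-theoretic kernel is
trivial. The letters $M$ and $N$ denote dual lattices, and $0\in\N$. An action
of $\Spec k[M]$ on $\Spec A$ is the same as an $M$-grading of $A$. Its
\emph{weights} are the degrees of the nonzero homogeneous elements. If they
generate the subgroup $M'$, then the kernel is $\Spec k[M/M']$. So the action
is effective exactly when the weights generate $M$.

\paragraph{Layout of the paper.}
Sections~\ref{sec:convex} and~\ref{sec:pp} each contain one lemma.
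Theorem~\ref{thm:split} is deduced from them in Section~\ref{sec:split}.
Section~\ref{sec:semilinear} recalls semilinear morphisms, and
Section~\ref{sec:nonsplit} proves Theorem~\ref{thm:main}.

\section{Convex geometry}\label{sec:convex}

All cones are convex and polyhedral. Let $\omega\subset N_\Q$ be a pointed
cone, so that its dual $\omega^\vee\subset M_\Q$ has full dimension. An
\emph{$\omega$-polyhedron} is a set $\Delta=\Pi+\omega$ with $\Pi\subset N_\Q$
a nonempty polytope. It is determined by its \emph{support function}
\[h_\Delta(m):=\min_{u\in\Delta}\langle m,u\rangle,\qquad m\in\omega^\vee,\]
which is the minimum of finitely many linear forms.

Suppose that $\omega^\vee=\cone(m_1,\dots,m_r)$ with $m_i\in M$. For
$b\in\Q^r$, put
\[\Delta(b):=\{u\in N_\Q\mid\langle m_i,u\rangle+b_i\geq0
\text{ for }i=1,\dots,r\}.\]
Call $b$ \emph{feasible} if $\Delta(b)\neq\emptyset$. In that case $\Delta(b)$
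is an $\omega$-polyhedron. By Farkas' lemma \cite[Section 7.3]{Sch86}, $b$ is
feasible if and only if $\sum a_ib_i\geq0$ for all $a\in\N^r$ with
$\sum a_im_i=0$.

\begin{lemma}\label{lem:convex}
With this notation, the following hold.
\begin{enumerate}[i)]
\item The cone $\omega^\vee$ is a finite union of cones, independent of $b$, on
each of which $h_{\Delta(b)}$ is linear for every feasible $b$.
\item Let $m\in\omega^\vee\cap M$ and let $w=dm$, where $d\geq1$ is
sufficiently divisible. Then for every feasible $b$ there is $a\in\N^r$ with
\[\sum a_im_i=w\quad\text{and}\quad\sum a_ib_i=-h_{\Delta(b)}(w).\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $I\subset\{1,\dots,r\}$ let $C_I:=\cone(m_i\mid i\in I)$. Fix
$m\in\omega^\vee$ and a feasible $b$. Let $u\in\Delta(b)$ minimize
$\langle m,\cdot\rangle$, and let $I:=\{i\mid\langle m_i,u\rangle+b_i=0\}$.
Then $m\in C_I$. Otherwise some $u'\in N_\Q$ would be nonnegative on $C_I$ and
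negative on $m$, and for small $\varepsilon>0$ the point
$u+\varepsilon u'\in\Delta(b)$ would contradict the choice of $u$. Since $u$
minimizes every $m_i$ with $i\in I$, we have
\begin{equation}\label{eq:linear}
h_{\Delta(b)}\Big(\sum_{i\in I}a_im_i\Big)
=\Big\langle\sum_{i\in I}a_im_i,u\Big\rangle
=-\sum_{i\in I}a_ib_i\qquad\text{whenever all }a_i\geq0.
\end{equation}

In particular, $h_{\Delta(b)}$ is linear on the intersection of all the cones
$C_{I'}$ that contain $m$. These intersections do not depend on $b$, are finite
in number, and cover $\omega^\vee$. This proves i).

For ii), take $d$ such that $dm\in\sum_{i\in I'}\N m_i$ for each of the
finitely many $I'$ with $m\in C_{I'}$, and apply \eqref{eq:linear}.
\end{proof}

\section{Proper polyhedral divisors}\label{sec:pp}

Let $Y$ be a normal $k$-variety with function field $K$. For a $\Q$-divisor
$E$, the sections of $\OO_Y(E)$ over an open set $U$ are $0$ and the
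$s\in K^*$ such that $\divr s+E$ is effective on $U$. The
\emph{non-vanishing locus} $Y_s$ of a nonzero global section $s$ is the
complement of the support of $\divr s+E$. A $\Q$-Cartier divisor is
\emph{semiample} if some positive multiple is Cartier and globally generated.
It is \emph{big} if some positive multiple has a nonzero section $s$ with $Y_s$
affine.

\begin{definition}
A \emph{polyhedral divisor} on $Y$ with pointed tail cone $\omega$ is a formal
sum $\D=\sum_P\Delta_P\otimes P$ over the prime divisors, where the $\Delta_P$
are $\omega$-polyhedra and all but finitely many equal $\omega$. Its
\emph{evaluation} at $m\in\omega^\vee$ is $\D(m):=\sum_Ph_{\Delta_P}(m)P$. It
is a \emph{pp-divisor} if, for all $m\in\omega^\vee\cap M$, the divisor $\D(m)$
is $\Q$-Cartier and semiample, and is big when $m$ is interior to
$\omega^\vee$.
\end{definition}

\begin{remark}
In \cite{AH06,MN25} one also asks that $\D$ be a combination of Cartier
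divisors whose coefficients are formal differences of $\omega$-polyhedra. This
is automatic. Extend a basis of the space of $\Q$-Cartier divisors to a basis
of all $\Q$-divisors, and expand $\D$ in it. The coefficients of the added
basis vectors have zero support function, so they vanish.
\end{remark}

Evaluation is positively homogeneous, and $\D(m)+\D(m')\leq\D(m+m')$. Thus
\eqref{eq:algebra} defines a graded subring of the group algebra
$K[M]=\bigoplus_mK\chi^m$ for every polyhedral divisor. We say that a finite
set $W\subset\omega^\vee\cap M$ is \emph{adapted} to $\D$ if $\omega^\vee$ is a
union of cones, each generated by a subset of $W$, on each of which
$m\mapsto\D(m)$ is linear.

\begin{lemma}\label{lem:closure}
Assume that $Y$ is proper over a finitely generated $k$-algebra $R\subset K$.
Let $\D$ be a polyhedral divisor on $Y$, and let $W$ be adapted to $\D$.
Suppose that, for each $w\in W$, the divisor $\D(w)$ is Cartier and
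$\OO_Y(\D(w))$ is generated by a set $S_w$ of global sections. Then:
\begin{enumerate}[i)]
\item $\D(m)$ is $\Q$-Cartier and semiample for all $m\in\omega^\vee\cap M$;
\item $A[Y,\D]$ is the integral closure of $B:=R[S_w\chi^w\mid w\in W]$ in
$\Frac K[M]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $B=\bigoplus B_m\chi^m$; it is a subring of $A[Y,\D]$. Let
$m\in\omega^\vee\cap M$. Since $W$ is adapted, there are $n\geq1$ and
$c_w\in\N$ with $nm=\sum c_ww$ and $\D(nm)=\sum c_w\D(w)$. So $\D(nm)$ is
Cartier, and its sheaf is generated by products of elements of the $S_w$:
\begin{equation}\label{eq:generated}
\OO_Y(\D(nm))=B_{nm}\cdot\OO_Y.
\end{equation}
This proves i).

Let $s\chi^m\in A[Y,\D]$, and let $V\supset B$ be a valuation ring of
$\Frac K[M]$. By (T2), $V\cap K$ contains some $\OO_{Y,y}$. By
\eqref{eq:generated},
\[(s\chi^m)^n\in\OO_{Y,y}\cdot B_{nm}\chi^{nm}\subset V,\]
and hence $s\chi^m\in V$. By (T1), $A[Y,\D]$ is integral over $B$.

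Finally, each prime divisor $P$ and each $u\in\Delta_P$ define a Gauss
valuation of $\Frac K[M]$, given on $K[M]$ by
\[\sum s_m\chi^m\longmapsto\min_m\big(\ord_Ps_m+\langle m,u\rangle\big).\]
By definition, $A[Y,\D]$ is the intersection of their valuation rings with
$K[\omega^\vee\cap M]$. The latter is a normal domain with fraction field
$\Frac K[M]$. So $A[Y,\D]$ is integrally closed in this field.
\end{proof}

\section{Split torus actions}\label{sec:split}

\subsection{The variety of a pp-divisor}

\begin{proof}[Proof of Theorem~\ref{thm:split} i)]
That $Y$ is \emph{semi-projective} means that $R:=\HH^0(Y,\OO_Y)$ is a finitely
generated $k$-algebra and that $Y$ is projective over $R$. Since
$m\mapsto\D(m)$ is piecewise linear, there is an adapted set $W$. After
replacing $W$ by a multiple, each $\D(w)$ is Cartier and globally generated. As
$Y$ is quasi-compact, a finite set $S_w$ of sections generates it.

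By Lemma~\ref{lem:closure}, $A:=A[Y,\D]$ is the integral closure of a finitely
generated $k$-algebra $B$ in $\Frac K[M]$. In particular $A$ is normal. The
field $\Frac K[M]$ is finitely generated over $k$, so the algebraic closure of
$\Frac B$ in it is finite over $\Frac B$. By (T3), $A$ is finitely generated.
It is geometrically integral because $A\otimes_k\bar k$ is a subring of the
domain $(K\otimes_k\bar k)[M]$.

It remains to see that the weights generate $M$. By bigness, there is a nonzero
$s\chi^m\in A$ with $Y_s$ affine. Let $m'\in\omega^\vee\cap M$, and choose a
nonzero section $s'$ of $\OO_Y(\D(m'))$ over the affine set $Y_s$. For
$n\gg0$,
\[\divr(s's^n)+\D(m'+nm)\geq(\divr s'+\D(m'))+n(\divr s+\D(m))\geq0.\]
So $m'+nm$ and $nm$ are both weights. Since $\omega^\vee\cap M$ generates $M$,
the action is effective.
\end{proof}

\begin{remark}
The integral closure cannot be avoided, even when $\D$ is linear. Let $P$ be a
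rational point of an elliptic curve, and let $\D(a,b)=(a+b)P$ on the positive
quadrant. The pieces of degrees $(1,0)$ and $(0,1)$ have dimension one, while
the piece of degree $(1,1)$ has dimension two. So the section rings of the two
rays do not generate $A[Y,\D]$. The generation statement used in
\cite[Section 4.3]{MN25} should therefore be read up to integral closure.
\end{remark}

\subsection{The pp-divisor of a variety}\label{sec:converse}

Let $X=\Spec A$ be an affine normal $k$-variety with an effective action of
$\Spec k[M]$. Invert all the nonzero homogeneous elements of $A$. The degree
zero part of the resulting ring is a field $K$, and by effectiveness there is a
unit in every degree. Choosing such units for a basis of $M$ identifies this
ring with $K[M]$. Thus
\[A=\bigoplus_{m\in M}A_m\chi^m=k[f_1\chi^{m_1},\dots,f_r\chi^{m_r}]
\subset K[M],\qquad\Frac A=\Frac K[M],\]
with $A_m\subset K$ and $f_i\in K^*$. The space $A_m$ is spanned over $k$ by
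the monomials $f^a:=\prod f_i^{a_i}$ with $a\in\N^r$ and $\sum a_im_i=m$. The
cone generated by the weights is $\cone(m_1,\dots,m_r)$. It has full dimension,
so it equals $\omega^\vee$ for a pointed cone $\omega$.

The algebra $R:=A_0$ is finitely generated by Gordan's lemma. Each $A_m$ is a
finite $R$-module, because the ideal of $A$ generated by $A_m\chi^m$ is
finitely generated. The field $K\subset\Frac A$ is finitely generated over $k$.
Writing its generators over a common homogeneous denominator, we find a weight
$w_0$ such that the quotients of nonzero elements of $A_{w_0}$ generate $K$.
Every positive multiple of $w_0$ has the same property.

\subsubsection{The base}

Choose a finite set $W_0\subset\omega^\vee\cap M$ that contains $w_0$ and
generators of each cone in Lemma~\ref{lem:convex} i). Put $W:=dW_0$, with $d$
so divisible that Lemma~\ref{lem:convex} ii) applies to every $w\in W$. Taking
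$b=0$ there shows that $A_w\neq0$. Define
\begin{equation}\label{eq:Y}
J:=\prod_{w\in W}A_w\subset K,\qquad
Y:=\text{the normalization of }\Proj R[Jt],
\end{equation}
where the product is that of $R$-submodules of $K$, and $t$ is a variable of
degree one. By (T3), $Y$ is projective over $R$.

The module $J$ is generated by the products $g=\prod_{w\in W}g_w$ with
$0\neq g_w\in A_w$. So $Y$ is covered by the affine charts
\[U_g:=\text{the normalization of }\Spec R[J/g],\qquad
R[J/g]=R[A_w/g_w\mid w\in W].\]
The chart $U_g$ is the non-vanishing locus of $g$ as a section of
$J\cdot\OO_Y$, the pullback of $\OO(1)$. Since $dw_0\in W$, the function field
of $Y$ is $K$. The ring $K\otimes_k\bar k\subset k(X)\otimes_k\bar k$ is a
domain, so $Y$ is a normal $k$-variety.

\subsubsection{The divisor}

Let $P$ be a prime divisor of $Y$. If $a\in\N^r$ and $\sum a_im_i=0$, then
$f^a\in R$ is regular on $Y$, so $\sum a_i\ord_Pf_i\geq0$. Hence the vector
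$(\ord_Pf_i)_i$ is feasible. It is zero for all but finitely many $P$, so
\begin{equation}\label{eq:D}
\D:=\sum_P\Delta_P\otimes P,\qquad
\Delta_P:=\Delta(\ord_Pf_1,\dots,\ord_Pf_r),
\end{equation}
is a polyhedral divisor with tail cone $\omega$.

\begin{proposition}\label{prop:converse}
We have $A=A[Y,\D]$. Moreover, $Y$ is semi-projective and $\D$ is a pp-divisor.
\end{proposition}

\begin{proof}
By \eqref{eq:D}, each generator $f_i\chi^{m_i}$ lies in $A[Y,\D]$. Thus
$A\subset A[Y,\D]$, that is, $\ord_P\geq-h_{\Delta_P}(m)$ on $A_m$. For
$m=w\in W$, Lemma~\ref{lem:convex} ii) gives a monomial $f^a\in A_w$ attaining
this bound. Therefore
\[-h_{\Delta_P}(w)=\min_{0\neq s\in A_w}\ord_Ps.\]
If $P$ meets $U_g$, the minimum is attained at $g_w$, since the elements of
$A_w/g_w$ are regular on $U_g$. So $\D(w)=-\divr g_w$ on $U_g$. This shows that
$\D(w)$ is Cartier and that $A_w$ generates $\OO_Y(\D(w))$.

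The set $W$ is adapted to $\D$ by Lemma~\ref{lem:convex} i), so
Lemma~\ref{lem:closure} applies with $S_w=A_w$. It shows that all the $\D(m)$
are $\Q$-Cartier and semiample, and that $A[Y,\D]\subset\Frac A$ is integral
over $A$. As $A$ is normal, $A=A[Y,\D]$. In degree zero this reads
$\HH^0(Y,\OO_Y)=R$, so $Y$ is semi-projective.

For bigness, put $H:=\sum_{w\in W}\D(w)$, so that $\OO_Y(H)=J\cdot\OO_Y$, and
fix a chart $U_g$. Let $m\in M$ be interior to $\omega^\vee$. Choose $n\geq1$
such that $m':=nm-\sum_{w\in W}w$ lies in $\omega^\vee$. Then choose $l\geq1$
such that $\D(lnm)$ is Cartier and $A_{lm'}$ contains some $s'\neq0$. The
element $s:=g^ls'\in A_{lnm}$ satisfies
\[\divr s+\D(lnm)\geq l(\divr g+H)+(\divr s'+\D(lm'))\geq l(\divr g+H).\]
Hence $Y_s\subset U_g$. So $Y_s$ is the complement of an effective Cartier
divisor in the affine variety $U_g$, and is itself affine.
\end{proof}

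\subsubsection{Minimality}

We recall the definition from \cite[Section 4.4.3]{MN25}. Let $\D$ be a
pp-divisor on a normal semi-projective variety $Y$, and write
$X=X(\D)=\Spec\bigoplus A_m\chi^m$. For $m\in\omega^\vee\cap M$, let
$X^{\mathrm{ss}}(m)$ be the open set where some homogeneous function of degree
$nm$, with $n\geq1$, does not vanish. Its quotient by the torus is
\[Y_m:=\Proj\bigoplus_{n\geq0}A_{nm}.\]
Only finitely many sets $X^{\mathrm{ss}}(m)$ occur, since each is a union of
non-vanishing loci of monomials in fixed homogeneous generators. Their
inclusions make the $Y_m$ into a finite inverse system.

The semiample divisor $\D(m)$ defines a dominant morphism
$\vartheta_m:Y\to Y_m$, with $\vartheta_m^{-1}(D_+(s))=Y_s$ for
$0\neq s\in A_m$. All these maps are compatible, being induced by inclusions of
subrings of $\Frac K[M]$. So we obtain
\[\vartheta:Y\longrightarrow\varprojlim Y_m.\]
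This morphism is proper, because $Y$ is proper and the limit is separated over
$A_0$. The generic points of $X$ and $Y$ have the same image in the limit. Thus
$\vartheta(Y)$, with its reduced structure, is the \emph{canonical component},
namely the closure of the image of $\bigcap_mX^{\mathrm{ss}}(m)$.

\begin{definition}
The pp-divisor $\D$ is \emph{minimal} if $\vartheta$ is the normalization of
the canonical component, that is, if $Y\to\vartheta(Y)$ is finite and
birational.
\end{definition}

\begin{proposition}\label{prop:minimal}
The pp-divisor \eqref{eq:D} is minimal.
\end{proposition}

\begin{proof}
We have $U_g=\bigcap_wY_{g_w}=\bigcap_w\vartheta_w^{-1}(D_+(g_w))$. So each
affine chart $U_g$ is the preimage of an open subset of the separated scheme
$\vartheta(Y)$. Hence the proper morphism $Y\to\vartheta(Y)$ is affine, and
therefore finite. It is birational because the function field of
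$\vartheta(Y)$ contains that of $Y_{dw_0}$, which is $K$.
\end{proof}

Propositions~\ref{prop:converse} and~\ref{prop:minimal} prove
Theorem~\ref{thm:split} ii).

\begin{example}
Let $A=k[x,y,z]$, with degrees $1,1,-1$. Put $\chi=1/z$, $p=xz$ and $q=yz$. The
generators are then $p\chi$, $q\chi$ and $\chi^{-1}$, and $R=k[p,q]$. We may
take $W=\{1,-1\}$, so that $J=(p,q)$. Thus $Y$ is the blow-up of $\A^2_k$ at
the origin. Formula \eqref{eq:D} gives $\Delta_P=[-\min(\ord_Pp,\ord_Pq),0]$.
So $\D=[-1,0]\otimes E$, where $E$ is the exceptional curve.
\end{example}

\section{Semilinear morphisms}\label{sec:semilinear}

From now on $L/k$ is a finite Galois extension with group $\Gamma$. Let $\D$ be
a pp-divisor with tail cone $\omega$ on a normal semi-projective $L$-variety
$Y$, and let $K=L(Y)$. The following notions are those of
\cite[Sections 5.3 and 6.2]{MN25}, written in terms of evaluations.

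\begin{definition}
Let $\gamma\in\Gamma$. A \emph{$\gamma$-semilinear morphism} $\D\to\D$ is a
triple $\tau=(\psi,F,\ff)$. Here $\psi:Y\to Y$ is a dominant morphism of
schemes such that $\psi^*$ restricts to $\gamma^{-1}$ on $L$, the map
$F:N\to N$ is linear with $F(\omega)\subset\omega$, and
$\ff\in N\otimes K^*=\Hom(M,K^*)$. Writing $F^*$ for the transpose of $F$, we
require
\begin{equation}\label{eq:morphism}
\psi^*\D(m)\leq\D(F^*m)+\divr\ff(m)
\qquad\text{for all }m\in\omega^\vee\cap M.
\end{equation}
Triples are composed by the rule
\[(\psi',F',\ff')\circ(\psi,F,\ff)
=\big(\psi'\psi,\ F'F,\ (\ff\circ F'^*)\cdot\psi^*\ff'\big).\]
A \emph{Galois semilinear action} on $\D$ is a family
$\varrho=(\varrho_\gamma)_{\gamma\in\Gamma}$, with $\varrho_\gamma$ a
$\gamma$-semilinear morphism, such that $\varrho_1$ is the identity and
$\varrho_{\gamma\delta}=\varrho_\gamma\circ\varrho_\delta$.
\end{definition}

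A triple $\tau$ defines a ring endomorphism of $K[M]$ by
\[\tau^\sharp(s\chi^m):=\ff(m)\,\psi^*(s)\,\chi^{F^*m}.\]
By \eqref{eq:morphism}, it maps $A[Y,\D]$ into itself. The composition rule
says that $(\tau'\circ\tau)^\sharp=\tau^\sharp\circ\tau'^\sharp$. Moreover,
$\tau^\sharp$ determines $\tau$. Indeed, its values on the $\chi^m$ give $F$
and $\ff$, and its restriction to $K$ gives $\psi$ because $Y$ is integral and
separated.

\section{Nonsplit torus actions}\label{sec:nonsplit}

\subsection{Galois descent for graded algebras}

Let $A$ be an $M$-graded $L$-algebra. A \emph{graded Galois action} on $A$
consists of an action of $\Gamma$ on the lattice $M$ and an action on the ring
$A$ extending the one on $L$, such that $\gamma$ sends elements of degree $m$
to elements of degree $\gamma m$.

\begin{lemma}\label{lem:descent}
Base change to $L$ and passage to invariants give inverse correspondences, up
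to isomorphism, between:
\begin{enumerate}[i)]
\item affine $k$-schemes $X$ with an action of a $k$-torus $T$ split by $L$;
\item $L$-algebras $A$ graded by a lattice $M$, with a graded Galois action.
\end{enumerate}
The scheme $X$ is a normal $k$-variety with an effective action if and only if
$X_L=\Spec A$ is a normal $L$-variety with an effective action.
\end{lemma}

\begin{proof}
Write $e^m$ for the characters of the split torus $\Spec L[M]$. They are the
group-like elements of the Hopf algebra $L[M]$. So the semilinear actions on
this Hopf algebra are the actions $\gamma(ce^m)=\gamma(c)e^{\gamma m}$ given by
an action on $M$. The coaction $A\to L[M]\otimes_LA$ sends an element $x$ of
degree $m$ to $e^m\otimes x$. It is therefore $\Gamma$-equivariant exactly when
the action on $A$ is graded. The correspondence now follows from (T4), with
$T=\Spec L[M]^\Gamma$ and $X=\Spec A^\Gamma$.

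Being of finite type, being geometrically integral and having trivial kernel
can all be checked after a field extension. Normality passes in both directions
along the \'etale surjection $X_L\to X$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of a)]
Write $\varrho_\gamma=(\psi_\gamma,F_\gamma,\ff_\gamma)$. Let $\gamma$ act on
$A[Y,\D]$ by $\varrho_{\gamma^{-1}}^\sharp$, and on $M$ by
$F_{\gamma^{-1}}^*$. By Section~\ref{sec:semilinear}, this is a graded Galois
action. Put
\[T:=\Spec L[M]^\Gamma,\qquad X(\D,\varrho):=\Spec A[Y,\D]^\Gamma.\]
The assertion follows from Theorem~\ref{thm:split} i) over $L$ and
Lemma~\ref{lem:descent}.
\end{proof}

\begin{proof}[Proof of b)]
Let $X$ be the given variety, and let $A=L[X_L]$ with its graded Galois action.
By Lemma~\ref{lem:descent}, Section~\ref{sec:converse} applies to $A$ over $L$.
The finite group $\Gamma$ permutes the weights, so it preserves $\omega^\vee$.
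We may therefore choose $W_0$, and hence $W$, stable under $\Gamma$. We obtain
a minimal pp-divisor $\D$ on the variety $Y$ of \eqref{eq:Y}, with
$A=A[Y,\D]$.

The action of $\Gamma$ extends to the homogeneous localization $K[M]$, and
preserves $K$ and $R$. Fix $\gamma\in\Gamma$. Let $F$ be the automorphism of
$N$ with $F^*m=\gamma m$; it preserves $\omega$. Define $\ff\in\Hom(M,K^*)$ by
$\gamma(\chi^m)=\ff(m)\chi^{\gamma m}$. Then
\begin{equation}\label{eq:pieces}
A_{\gamma m}=\ff(m)\,\gamma(A_m).
\end{equation}
Since $\gamma$ permutes $W$, we get $J=c\,\gamma(J)$ with
$c=\prod_{w\in W}\ff(w)$. So $\gamma$, extended by $t\mapsto ct$, is a graded
automorphism of the ring $R[Jt]$. It induces an automorphism $\psi$ of the
scheme $Y$ with $\psi^*=\gamma$ on $K$.

Let $m\in\omega^\vee\cap M$ be such that $\D(m)$ and $\D(\gamma m)$ are Cartier
and globally generated. By \eqref{eq:pieces},
\[\OO_Y(\D(\gamma m))=A_{\gamma m}\cdot\OO_Y
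=\ff(m)\,\psi^*(A_m)\cdot\OO_Y=\ff(m)\,\OO_Y(\psi^*\D(m)).\]
This means that $\psi^*\D(m)=\D(F^*m)+\divr\ff(m)$. Every element of
$\omega^\vee\cap M$ has a positive multiple of this kind, so by homogeneity the
equality holds for all $m\in\omega^\vee\cap M$.

Thus $\varrho_{\gamma^{-1}}:=(\psi,F,\ff)$ is a $\gamma^{-1}$-semilinear
morphism $\D\to\D$, and $\varrho_{\gamma^{-1}}^\sharp=\gamma$ on $K[M]$. It
follows that $\varrho_1^\sharp$ is the identity and that
\[\varrho_{\gamma\delta}^\sharp=\delta^{-1}\gamma^{-1}
=\varrho_\delta^\sharp\circ\varrho_\gamma^\sharp
=(\varrho_\gamma\circ\varrho_\delta)^\sharp.\]
Since $\tau^\sharp$ determines $\tau$, the family $\varrho$ is a Galois
semilinear action on $\D$. The graded Galois action that it induces on
$A[Y,\D]=A$ is the one we started with. By Lemma~\ref{lem:descent},
$X\cong X(\D,\varrho)$ as $T$-varieties.
\end{proof}

\begin{example}
Let $L/k$ be quadratic, with $\Gamma=\{1,\gamma\}$, and let the norm one torus
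act by multiplication on the Weil restriction of $\A^1_L$. Then $A=L[x,y]$ with
degrees $1,-1$, and $\gamma$ exchanges $x$ and $y$. With $\chi=x$ and $p=xy$,
we find $Y=\Spec L[p]$ and $\D=[0,1]\otimes\{0\}$. From
$\gamma(\chi)=p\chi^{-1}$ we read off $F=-\mathrm{id}$ and $\ff(m)=p^m$.
Condition \eqref{eq:morphism} becomes the identity $\min(0,m)=\min(0,-m)+m$.
\end{example}

\end{document}
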